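# RECURRENCE OF RANDOM WALK IN RANDOM POTENTIAL IN THE PLANE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Metropolis walk on $\mathbf Z^2$ with reversing measure $e^{V}$, where $V$ is a random potential with stationary ergodic increments. If $V$ is positively associated and has the same law as $-V$, then the walk is recurrent. No moment, mixing or lattice symmetry assumption is required. This follows from a theorem that excludes simultaneous transience of the walks in $V$ and in $-V$. We use that theorem to decide the type of the walk driven by a random surface with convex nearest-neighbor interaction, real or integer valued: the walk is recurrent if and only if the potential has mean slope zero. Examples include the height functions of domino tilings, square ice and the solid-on-solid model. Gaussian potentials with subadditive variance are also recurrent, but we construct a centered Gaussian potential with stationary ergodic increments that is transient. A version for general plane graphs extends the Benjamini–Schramm theorem on harmonic functions of finite energy to random, unbounded conductances.

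*Keywords:* random walk, random potential, electrical network, recurrence, positive association, random surface, capacity, planar duality.

*Subject classification:* Primary: 60K37. Secondary: 60K35, 31C20, 82B41.

## 1. Introduction

The type of a random walk on $\mathbf Z$ in a potential with stationary, ergodic, integrable increments is well understood. The walk is recurrent exactly when the increments have mean zero; see Solomon (1975) and Zeitouni (2004). What remains of this criterion in the plane? We show that it fails even for Gaussian potentials, but holds for the standard models of random surfaces.

A *potential* on a graph is a real function $V$ on the vertices. We give the edge $xy$ the conductance
$$c(x,y)=\min\{e^{V(x)},e^{V(y)}\}.\tag{1.1}$$
Up to holding times, the walk on this network on $\mathbf Z^2$ is the Metropolis chain: from $x$ it proposes a uniformly chosen neighbor $y$, and moves there with probability $\min\{1,e^{V(y)-V(x)}\}$. Another common choice is
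$$\tilde c(x,y)=e^{(V(x)+V(y))/2}.\tag{1.2}$$
If $V$ has bounded increments, the two networks are comparable and have the same type. If $V$ is random with stationary increments, the transition probabilities are stationary, although the conductances usually are not.

Earlier recurrence theorems fall into three groups, according to the size of the fluctuations of $V$.

- If $V$ itself is stationary and the conductances have sufficiently light tails, the planar walk is recurrent; see Berger (2002).

- If $V(x)$ fluctuates like a power of $|x|$, deep wells can make the walk recurrent in every dimension. This was discovered by Durrett (1986). For diffusions in self-similar and semi-self-similar potentials, see Tanaka (1993) and Kusuoka, Takahashi and Tamura (2015).

- Delocalized planar surfaces typically have logarithmic variance, so neither mechanism applies. Biskup, Ding and Goswami (2020) proved recurrence of (1.2) when $V$ is a multiple of the Gaussian free field. They obtained it from resistance estimates based on duality, Gaussian concentration and Russo–Seymour–Welsh theory.

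Biskup, Ding and Goswami identify non-Gaussian media as a challenge for their method, since the required concentration inequality is in general missing. They propose gradient fields with uniformly convex interaction as a class to try. We know of no published recurrence theorem for a delocalized non-Gaussian surface, such as the height function of a uniform domino tiling.

Here we settle the type problem for convex surfaces, without uniform convexity and with real or integer heights. The general result behind this is easiest to state in a special case:

> *If $V$ has stationary ergodic increments on $\mathbf Z^2$, is positively associated, and has the same law as $-V$, then the network (1.1) is almost surely recurrent.*

The method is qualitative, and does not give the growth rates for resistances that are known for the free field.

The proof compares random paths of finite energy in the potentials $V$ and $-V$. If two such paths must meet, the product of their energies is at least one. We show that if $V$ is transient, then with positive probability there are random loops of bounded energy that surround the origin and lie arbitrarily far away. A path to infinity must cross all of them, so its energy for $-V$ is infinite.

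This is an electrical counterpart of the theorem that infinite primal and dual clusters cannot coexist in planar percolation, which goes back to Harris (1960) and was proved in great generality by Sheffield (2005). The use of association to join a clockwise and a counterclockwise path into a loop comes from that subject; see in particular Carstens (2011). In our setting, uniqueness of currents plays the role of uniqueness of the infinite cluster.

Section 2 contains the definitions and theorems. Section 3 collects the facts we need about flows and random paths. The loops are constructed in Section 4, and the applications to surfaces and Gaussian fields follow in Section 5. Section 6 gives transient examples, which show why the hypotheses are needed. In Section 7 we drop stationarity and treat general plane graphs.

## 2. Statements of results

All graphs are infinite and connected, with degrees bounded by some $\Delta$. A potential is called *recurrent* or *transient* if the network (1.1) is. Adding a constant to $V$ does not change the walk, and we do not require $V(0)=0$. Put $B_n=[-n,n]^2\cap\mathbf Z^2$, and fix a subgroup $L$ of finite index in $\mathbf Z^2$.

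1. A random potential on $\mathbf Z^2$ has *stationary ergodic increments* if the field $(V(y)-V(x))_{x\sim y}$ is stationary and ergodic under translations by $L$. Transience then has probability zero or one.

2. $V$ is *associated* if any two increasing events that depend on finitely many of the $V(x)$ are nonnegatively correlated.

3. $V$ is *fair* if there are $K<\infty$ and $\delta>0$ such that
$$\mathbf P(V(x)\ge -K)\ge\delta\quad\text{for all }x.\tag{2.1}$$

4. $V$ is *symmetric* if $-V$ has the same law as $V$. A symmetric potential is fair.

5. A *harmonic Dirichlet function* is a function $h$ that is harmonic for the network and satisfies $\sum_{xy}c(x,y)(h(x)-h(y))^2<\infty$.

**Theorem 2.1 (proved in Section 4).** *Let $V$ be a fair, associated potential on $\mathbf Z^2$ with stationary ergodic increments.*

*(i) At least one of $V$ and $-V$ is almost surely recurrent.*

*(ii) Suppose that for some graph automorphism $\iota$ of $\mathbf Z^2$, the increments of $-V\circ\iota$ have the same law as those of $V$. Then $V$ and $-V$ are both almost surely recurrent. In particular this holds if $V$ is symmetric.*

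**Remarks:**

1. A nonzero linear function satisfies every hypothesis except fairness, and is transient. Section 6 shows that association, and the symmetry in (ii), cannot be dropped either.

2. The theorem holds for (1.2) when the increments are bounded. In full generality it is false for (1.2); see Example 6.2.

We next describe the surfaces. Let $S$ be $\mathbf R$ or $\mathbf Z$. For $\phi:\mathbf Z^2\to S$ consider the formal Hamiltonian
$$H(\phi)=\sum_{xy}U_{xy}(\phi(y)-\phi(x)),$$
where edges are oriented up or to the right. The functions $U_{xy}:\mathbf R\to[0,\infty]$ are convex, tend to infinity at $\pm\infty$, and are $L$-periodic in the edge. We assume that for some $w\in\mathbf Z^2$ the Hamiltonian is invariant under
$$\phi\mapsto\phi^*,\qquad \phi^*(x)=-\phi(w-x).\tag{2.2}$$
When $L=\mathbf Z^2$ this is automatic, whether or not the $U_{xy}$ are even.

We use the following theorem of Sheffield (2005, Chapters 8 and 9). Let $u$ lie in the interior of the set of slopes with finite surface tension. Then there is exactly one $L$-ergodic gradient Gibbs measure of slope $u$ that minimizes the specific free energy among invariant measures of that slope. It is extremal, that is, trivial on $\bigcap_n\mathcal T_n$, where
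$$\mathcal T_n=\sigma\big(\phi(x)-\phi(y):x,y\notin B_n\big).$$
We call a sample of this measure, normalized by $\phi(0)=0$, a *convex surface of slope $u$*. Its heights are integrable, and $\mathbf E\phi(x)-u\cdot x$ is $L$-periodic.

**Theorem 2.2 (proved in Section 5).** *Let $\phi$ be a convex surface of slope $u$, and let $\beta\in\mathbf R$ and $b\in\mathbf R^2$. The potential*
$$V(x)=\beta\phi(x)-b\cdot x$$
*is almost surely recurrent if $b=\beta u$, and almost surely transient otherwise.*

**Remark:** This covers the convex Ginzburg–Landau, solid-on-solid and discrete Gaussian models at all temperatures. It also covers uniform Lipschitz functions, square ice and uniform domino tilings (for dominoes take $w=(1,0)$). The last three have bounded increments, so for them the conclusion also holds for (1.2). For non-Gaussian surfaces with unbounded increments we make no claim about (1.2).

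**Theorem 2.3 (proved in Sections 5 and 6).** *Let $V$ be a centered Gaussian potential on $\mathbf Z^2$ with $V(0)=0$ and stationary ergodic increments, where $L=\mathbf Z^2$. Put $g(x)=\mathbf EV(x)^2$.*

*(i) If $g(x+y)\le g(x)+g(y)+C$ for some $C$ and all $x,y$, then $V$ is almost surely recurrent.*

*(ii) Suppose that for some $a,C>0$ and all neighbors $x,x'$,*
$$|g(x)-a\log(1+|x|)|\le C,\qquad |g(x)-g(x')|\le \frac{C}{1+|x|}.\tag{2.3}$$
*Then even the network with conductances $\max\{e^{V(x)},e^{V(y)}\}$ is almost surely recurrent.*

*(iii) There is a potential as in the first sentence of the theorem, with $g(x)\le|x|^{o(1)}$, which is almost surely transient.*

Part (ii) contains the recurrence theorem of Biskup, Ding and Goswami. Our last result requires no invariance. A plane graph is *proper* if each bounded set meets only finitely many edges.

**Theorem 2.4 (proved in Section 7).** *Let $V$ be a symmetric, associated potential on a proper plane graph of bounded degree. If $V$ is almost surely transient, then its network almost surely has a nonconstant harmonic Dirichlet function.*

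The case $V\equiv0$ is due to Benjamini and Schramm (1996).

## 3. Flows and capacities of path families

A *flow* is an antisymmetric function $\theta$ on directed edges. Its divergence at $x$ is $\sum_{y\sim x}\theta(x,y)$, and its energy is $\mathcal E(\theta)=\sum_e\theta(e)^2/c(e)$.

We use the following standard facts (Lyons and Peres 2016, Chapters 2 and 3). The effective conductance from a vertex $o$ to infinity is the infimum of $\sum_{xy}c(x,y)(h(x)-h(y))^2$ over finitely supported $h$ with $h(o)=1$. It is positive exactly when the network is transient. In that case its reciprocal is the least energy of a unit flow from $o$ to infinity, and the unique minimizer $\theta$ is the *unit current*. There is a probability measure $\mu$ on infinite simple paths $\gamma$ from $o$ such that
$$\mu(e\in\gamma)\le|\theta(e)|\quad\text{for every edge }e.\tag{3.1}$$
A finitely supported unit flow $\theta$ from $x$ to $y$ is a positive combination of simple paths and cycles that follow its direction. It therefore yields a probability measure on simple paths from $x$ to $y$ satisfying (3.1).

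For a probability measure $\mu$ on paths, or on sets of vertices, write $\mu(z)=\mu(z\in\gamma)$ and define the *energy*
$$I_V(\mu)=\sum_z\mu(z)^2e^{-V(z)}.$$
For the path measures above, $\mu(z)\le\sum_{e\ni z}|\theta(e)|$. Since $e^{-V(z)}\le1/c(e)$ whenever $z\in e$, Cauchy–Schwarz gives
$$I_V(\mu)\le2\Delta\,\mathcal E(\theta).\tag{3.2}$$
The *capacity* of a family $\Gamma$ of finite paths is
$$\operatorname{Cap}_V(\Gamma)=\sup_\mu 1/I_V(\mu),$$
where $\mu$ ranges over probability measures on $\Gamma$. The empty family has capacity zero. This is a vertex form of the extremal length theory of Duffin (1962), and the next lemma is standard in that theory.

**Lemma 3.1.**

*(i) If independent samples from $\mu$ and $\mu'$ almost surely share a vertex in a set $A$, then*
$$I_V(\mu)\sum_{z\in A}\mu'(z)^2e^{V(z)}\ge1.$$

*(ii) $\operatorname{Cap}_V(\Gamma_1\cup\Gamma_2)\le\operatorname{Cap}_V(\Gamma_1)+\operatorname{Cap}_V(\Gamma_2)$.*

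*(iii) If $\Gamma_k\uparrow\Gamma$, then $\operatorname{Cap}_V(\Gamma_k)\uparrow\operatorname{Cap}_V(\Gamma)$.*

*(iv) If $V$ is associated, any two events of the form $\{\operatorname{Cap}_V(\Gamma)>a\}$ are nonnegatively correlated.*

**Proof:** (i) Apply Cauchy–Schwarz to $1\le\sum_{z\in A}\mu(z)\mu'(z)$.

(ii) Call the two capacities on the right $C_1$ and $C_2$. Write $\mu=t\mu_1+(1-t)\mu_2$ with $\mu_i$ carried by $\Gamma_i$. Then
$$I_V(\mu)\ge \frac{t^2}{C_1}+\frac{(1-t)^2}{C_2}\ge\frac1{C_1+C_2}.$$

(iii) Conditioning $\mu$ on $\Gamma_k$ multiplies its energy by at most $\mu(\Gamma_k)^{-2}$, which tends to one.

(iv) For finite $\Gamma$, the event is increasing and depends on finitely many values of $V$. By (iii), the general event is an increasing union of such events. $\Box$

**Lemma 3.2.** *Suppose that all harmonic Dirichlet functions are constant. Let $\theta$ be a flow of finite energy whose divergence has finite support and sum zero. Then $\theta$ is a limit, in the norm $\mathcal E^{1/2}$, of finitely supported flows with the same divergence.*

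**Proof:** After subtracting a finitely supported flow, we may assume that $\theta$ has zero divergence. Subtract from $\theta$ its orthogonal projection on the closed span of the flows around cycles. The remainder has zero divergence and obeys Kirchhoff's cycle law. It is therefore $c\nabla h$ for a harmonic Dirichlet function $h$, so it vanishes. $\Box$

The next lemma is the familiar dimension count for amenable spaces; compare Cheeger and Gromov (1986) and Benjamini, Lyons, Peres and Schramm (2001). It uses only stationarity of the *ratios* of the conductances.

**Lemma 3.3.** *If $V$ has $L$-stationary increments on $\mathbf Z^2$, then almost surely all harmonic Dirichlet functions are constant.*

**Proof:** In the Hilbert space of flows of finite energy, let $P$ be the orthogonal projection on
$$\mathcal H=\{c\nabla h: h\text{ is a harmonic Dirichlet function}\}.$$
Let $\chi_e$ be a flow of norm one supported on $e$. These flows form an orthonormal basis. The numbers $q(e)=\|P\chi_e\|^2$ do not change when all conductances are multiplied by a constant, so $\mathbf Eq(e)$ is $L$-periodic.

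Let $Q_n$ denote restriction to the edges inside $B_n$. A harmonic function is determined on $B_n$ by its values at the $8n$ boundary vertices of $B_n$. Hence
$$\sum_{e\subset B_n}q(e)=\operatorname{tr}(Q_nPQ_n)\le\dim Q_n\mathcal H\le8n.$$
Take expectations, divide by $n^2$ and let $n\to\infty$. This gives $\mathbf Eq(e)=0$ for every $e$, so $P=0$ almost surely. $\Box$

## 4. Loops around the origin

In this section $V$ is fair and associated, with stationary ergodic increments, and $K,\delta$ are as in (2.1). Let $\Gamma_n(x,y)$ be the family of simple paths from $x$ to $y$ that avoid $B_n$. The important feature of the next two statements is that $a$ and $p$ do not depend on $n$.

**Lemma 4.1.** *Suppose that $V$ is almost surely transient. There are $a,p>0$ with the following property. For every $n$ there is $R>n$ such that*
$$\mathbf P\big(\operatorname{Cap}_V(\Gamma_n(x,y))>2a\big)\ge2p\tag{4.1}$$
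*for all distinct $x,y\notin B_{R-1}$.*

**Proof:** Let $\theta_x$ be the unit current from $x$ to infinity, and set
$$T_m(x)=e^{V(x)}\sum_{e\not\subset x+B_m}\frac{\theta_x(e)^2}{c(e)}.$$
This depends only on the increments of $V$, so its law depends only on the class of $x$ modulo $L$. Moreover $T_0(x)=e^{V(x)}\mathcal E(\theta_x)$ is finite, and $T_m(x)\downarrow0$ as $m\to\infty$. Choose $M$ so that
$$\mathbf P(T_0(x)>M)\le\delta^2/8\quad\text{for all }x.\tag{4.2}$$

Now fix $n$. Let $E_n$ be the set of edges with an endpoint in $B_n$, and put $D_n=\sum_{e\in E_n}c(e)$. Since $D_n$ is a finite random variable that does not depend on $x$, we can choose $m$ so that
$$\mathbf P\big(e^KD_nT_m(x)>1/64\big)\le\delta^2/8\quad\text{for all }x.\tag{4.3}$$
Put $R=n+m+1$, and let $x,y\notin B_{R-1}$ be distinct. By association, $V(x)$ and $V(y)$ are both at least $-K$ with probability at least $\delta^2$. Remove from this event the exceptional events in (4.2) and (4.3), for both $x$ and $y$. What remains has probability at least $\delta^2/2$, and we work on it from now on.

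Let $z\in\{x,y\}$. Then $\mathcal E(\theta_z)\le Me^K$. No edge of $E_n$ lies inside $z+B_m$, so
$$\sum_{e\in E_n}|\theta_z(e)|\le\big(D_ne^{-V(z)}T_m(z)\big)^{1/2}\le\frac18 .$$
Thus $\theta_x-\theta_y$ is a unit flow from $x$ to $y$ with energy at most $4Me^K$, and its total mass on $E_n$ is at most $1/4$. By Lemmas 3.2 and 3.3 there is a finitely supported unit flow $\theta$ from $x$ to $y$ with
$$\mathcal E(\theta)\le5Me^K,\qquad\sum_{e\in E_n}|\theta(e)|\le\frac12 .$$
By (3.1) and (3.2), the corresponding random path has energy at most $40Me^K$ and avoids $B_n$ with probability at least $1/2$. Conditioning it to avoid $B_n$ gives a measure on $\Gamma_n(x,y)$ of energy at most $160Me^K$. Hence (4.1) holds with $a=(400Me^K)^{-1}$ and $p=\delta^2/4$. $\Box$

Let $\mathcal L_n$ be the family of closed paths, not necessarily simple, that avoid $B_n$ and have nonzero winding number about the origin.

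**Proposition 4.2.** *Under the hypothesis of Lemma 4.1,*
$$\mathbf P\big(\operatorname{Cap}_V(\mathcal L_n)>a/4\big)\ge p^2\quad\text{for every }n.$$

**Proof:** Fix $n$, take $R$ from Lemma 4.1, and fix $y\notin B_R$. Let $x_0,x_1,\dots,x_N=x_0$ be the boundary circuit of $B_R$, traversed counterclockwise. For a path $\gamma$ avoiding the origin, let $W(\gamma)$ be the total change of the argument along $\gamma$, divided by $2\pi$.

*Step 1: A median for the winding.* On $\Gamma_n(x_i,y)$ the values of $W$ lie in a single coset of $\mathbf Z$ in $\mathbf R$. For $t$ in this coset, let $\Gamma_i^-(t)$ and $\Gamma_i^+(t)$ be the subfamilies on which $W\le t$ and $W\ge t$, respectively. Put
$$f_i^\pm(t)=\mathbf P\big(\operatorname{Cap}_V(\Gamma_i^\pm(t))>a\big).$$
We claim that there is a nonrandom $t_i$ with
$$f_i^-(t_i)\ge p\quad\text{and}\quad f_i^+(t_i)\ge p.\tag{4.4}$$
By (4.1) and parts (ii) and (iii) of Lemma 3.1,
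$$f_i^-(t-1)+f_i^+(t)\ge2p,\qquad \lim_{t\to\infty}f_i^-(t)\ge2p,\qquad\lim_{t\to-\infty}f_i^+(t)\ge2p.$$
If $f_i^-\ge p$ everywhere, any sufficiently negative $t_i$ will do. Otherwise, since $f_i^-$ is nondecreasing, there is a least $t_i$ with $f_i^-(t_i)\ge p$. The first inequality then gives $f_i^+(t_i)\ge p$. This proves the claim. We take $t_N=t_0$.

*Step 2: The median must jump.* Let $\alpha_i$ be the value of $W$ on the edge from $x_i$ to $x_{i+1}$. Then
$$\sum_{i=0}^{N-1}(\alpha_i+t_{i+1}-t_i)=\sum_{i=0}^{N-1}\alpha_i=1.$$
Fix an index $i$ with $\alpha_i+t_{i+1}-t_i>0$.

Take any $\gamma\in\Gamma_i^-(t_i)$ and $\gamma'\in\Gamma_{i+1}^+(t_{i+1})$. Step from $x_i$ to $x_{i+1}$, follow $\gamma'$ to $y$, and return along $\gamma$. This closed path avoids $B_n$, and its winding number is
$$\alpha_i+W(\gamma')-W(\gamma)\ge\alpha_i+t_{i+1}-t_i>0.$$
It therefore belongs to $\mathcal L_n$.

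*Step 3: Closing the loop.* By (4.4) and Lemma 3.1(iv), with probability at least $p^2$ both $\Gamma_i^-(t_i)$ and $\Gamma_{i+1}^+(t_{i+1})$ have capacity greater than $a$. On this event they carry probability measures $\mu$ and $\mu'$ of energy less than $1/a$. Join independent samples as in Step 2. The resulting loop contains $z$ with probability at most $\mu(z)+\mu'(z)$, so its energy is less than $4/a$. $\Box$

**Proof of Theorem 2.1:** (i) By ergodicity we may assume that $V$ is almost surely transient. The events in Proposition 4.2 decrease with $n$. Hence, with probability at least $p^2$, every $\mathcal L_n$ carries a probability measure of energy less than $4/a$.

Suppose that this happens and that $-V$ is transient. By (3.2) there is a probability measure $\mu'$ on infinite simple paths from the origin with
$$\sum_z\mu'(z)^2e^{V(z)}=I_{-V}(\mu')<\infty.$$
Every such path meets every loop in $\mathcal L_n$, necessarily at a vertex outside $B_n$. Lemma 3.1(i) gives
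$$\sum_{z\notin B_n}\mu'(z)^2e^{V(z)}\ge a/4\quad\text{for all }n,$$
which is impossible for a convergent series. Thus $-V$ is recurrent with positive probability, and by ergodicity with probability one.

(ii) The potentials $-V$ and $-V\circ\iota$ have the same type, and the type depends only on the increments. So $V$ and $-V$ are recurrent with the same probability, and (i) applies. $\Box$

## 5. Convex surfaces and Gaussian potentials: proofs

We use two inequalities for products of Lebesgue or counting measure; both are proved in this generality by Karlin and Rinott (1980). The *four functions theorem* states that if nonnegative functions satisfy
$$\rho_1(f)\rho_2(f')\le\rho_3(f\vee f')\rho_4(f\wedge f')\quad\text{for all }f,f',$$
then $\int\rho_1\int\rho_2\le\int\rho_3\int\rho_4$. The *FKG inequality* states that a probability density $\rho$ satisfying this hypothesis with all $\rho_i=\rho$ is associated.

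The next lemma combines the log-concavity of height differences, observed by Sheffield (2005), with a one-dimensional form of the inequality of Grünbaum (1960). We include a proof.

**Lemma 5.1.** *A convex surface $\phi$ is associated, and for every $x$,*
$$\mathbf P\big(\phi(x)\ge\mathbf E\phi(x)-1\big)\ge1/e.$$

**Proof:** Fix $n$ and a vertex $z\notin B_n$, and condition on $\mathcal T_n$. Outside $B_n$ the function $\psi=\phi-\phi(z)$ is then known. Extend each $f:B_n\cup\{z\}\to S$ by $f(z)+\psi$ outside $B_n$, and set
$$\rho(f)=\exp\Big(-\sum_{xy\text{ meeting }B_n}U_{xy}(f(y)-f(x))\Big).$$
By the Gibbs property, the conditional density of $\phi$ on $B_n\cup\{z\}$ is proportional to $\rho$ on $\{f(0)=0\}$. The weight $\rho(f)$ is unchanged when a constant is added to $f$. Convexity of the $U_{xy}$ gives
$$\rho(f)\rho(f')\le\rho(f\vee f')\rho(f\wedge f').$$
Hence $\phi$ is conditionally associated on $B_n$. As $n\to\infty$, conditional probabilities given $\mathcal T_n$ converge to unconditional ones, by extremality. So $\phi$ is associated.

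Now let $x\in B_n\setminus\{0\}$, and let $t,s\in S$ with $s>0$. Suppose that
$$f(0)=0,\quad f(x)\ge t+s,\qquad f'(0)=s,\quad f'(x)\ge t.$$
Then both $f\vee f'$ and $f\wedge f'$ increase by at least $t$ from $0$ to $x$. The four functions theorem, applied in the coordinates other than $0$, shows that $F_n(t)=\mathbf P(\phi(x)\ge t\mid\mathcal T_n)$ satisfies
$$F_n(t+s)F_n(t-s)\le F_n(t)^2.$$
In the limit, the same holds for $F(t)=\mathbf P(\phi(x)\ge t)$. Thus $\ell=\log F$, interpolated linearly when $S=\mathbf Z$, is nonincreasing and concave.

Since $\mathbf P(F(\phi(x))\le r)\le r$ for $0\le r\le1$, Jensen's inequality gives
$$\ell(\mathbf E\phi(x))\ge\mathbf E\log F(\phi(x))\ge\int_0^1\log r\,dr=-1.$$
This proves the lemma, after rounding $\mathbf E\phi(x)$ down when $S=\mathbf Z$. $\Box$

**Proof of Theorem 2.2:** Suppose that $b=\beta u$, and first take $\beta\ge0$. Since $\mathbf E\phi(x)-u\cdot x$ is bounded, Lemma 5.1 shows that $V$ is fair and associated.

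The map (2.2) preserves the Gibbs property, ergodicity, slope and specific free energy. By Sheffield's uniqueness theorem, the increments of $\phi^*$ and $\phi$ have the same law. Since
$$-V(w-x)=\beta\phi^*(x)-b\cdot x+b\cdot w,$$
Theorem 2.1(ii) applies with $\iota(x)=w-x$. Hence $V$ and $-V$ are both recurrent, which also covers $\beta<0$.

If $b\ne\beta u$, choose a neighbor $v$ of the origin with $(\beta u-b)\cdot v>0$. The ergodic theorem and extremality give $V(kv)/k\to(\beta u-b)\cdot v$ almost surely. The ray $\{kv:k\ge0\}$ therefore has finite resistance, and $V$ is transient. $\Box$

**Proof of Theorem 2.3, part (i):** We have
$$\mathbf EV(x)V(y)=\tfrac12\big(g(x)+g(y)-g(x-y)\big)\ge-C/2.\tag{5.1}$$
Add to every $V(x)$ the same independent centered normal variable of variance $C/2$. The walk is unchanged. The new potential is symmetric and has nonnegative covariances, so it is associated by the theorem of Pitt (1982). Theorem 2.1(ii) applies. $\Box$

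For part (ii) we split $V$ into a smooth field and an independent field of small variance. Biskup, Ding and Goswami also use a splitting of this kind.

**Proof of Theorem 2.3, part (ii):** Constants $C$ may change from line to line. Put $r(x)=\log^2(3+|x|)$. The first bound in (2.3) implies the hypothesis of part (i), so $V$ is recurrent.

*Step 1: For each $\lambda>0$, the potential $V+\lambda\log r$ is recurrent.* Let $z_k=(\lceil\exp 2^k\rceil,0)$. Since $g(z_k)\le C2^k$, the series $Z=\sum_kk^22^{-k}V(z_k)$ converges in $L^2$. Put $h(x)=\mathbf EV(x)Z$. By the Cameron–Martin theorem, the laws of $V+h$ and $V$ are equivalent, so $V+h$ is almost surely recurrent.

By (2.3) and the identity in (5.1),
$$\mathbf EV(x)V(z)\ge\tfrac a2\log\big(1+\min\{|x|,|z|\}\big)-C.$$
Hence $h(x)\ge ak^2/2-C$ whenever $|x|\ge|z_k|$. It follows that $h(x)/\log r(x)\to\infty$, and Rayleigh monotonicity completes this step.

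*Step 2: Smoothing.* Let the $\xi(y)$ be independent standard normal variables, independent of $V$. Define
$$Y(y)=V(y)+r(y)\xi(y),\qquad \mathcal F=\sigma\big(Y(y)-Y(0):y\in\mathbf Z^2\big),\qquad m(x)=\mathbf E(V(x)\mid\mathcal F).$$
The average of $Y(y)-Y(0)$ over $y\in x+B_{\lceil r(x)\rceil}$ approximates $V(x)$ with mean square error at most $C(1+\log r(x))$. The variance of $V(x)-m(x)$ is no larger, and this Gaussian variable is independent of $\mathcal F$. So for some $\kappa>0$,
$$\mathbf E\big(e^{\pm V(x)}\mid\mathcal F\big)\le C\,r(x)^\kappa e^{\pm m(x)}.\tag{5.2}$$

Let $x\sim x'$. The variable $m(x')-m(x)$ is the projection of $V(x')-V(x)$ on the closed span of the sums $\sum_y\psi(y)Y(y)$, where $\psi$ has finite support and sum zero. Such a sum has variance at least $\sum_y\psi(y)^2r(y)^2$. Its covariance with $V(x')-V(x)$ is
$$\tfrac12\sum_y\psi(y)\big(g(x-y)-g(x'-y)\big).$$
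Cauchy–Schwarz and (2.3) therefore give
$$\mathbf E\big(m(x')-m(x)\big)^2\le C\sum_y\frac1{(1+|x-y|)^2\,r(y)^2}\le\frac C{\log^3(3+|x|)}.$$
For the last inequality, split the sum at $|y|=|x|^{1/2}$ and $|y|=2|x|$. By the Borel–Cantelli lemma, $m$ almost surely has bounded increments. So does $\widehat V=m+\kappa\log r$.

*Step 3: Two comparisons.* On the event that $\widehat V$ is transient, its unit current from the origin is $\mathcal F$-measurable. By (5.2), the conditional expected resistance of an edge for $V+2\kappa\log r$ is at most a constant times its resistance for $\widehat V$. The same flow therefore has finite energy for $V+2\kappa\log r$, almost surely on this event. By Step 1, $\widehat V$ is almost surely recurrent.

Put $c^+(x,y)=\max\{e^{V(x)},e^{V(y)}\}$. By (5.2),
$$\mathbf E(c^+(x,y)\mid\mathcal F)\le C\big(e^{\widehat V(x)}+e^{\widehat V(y)}\big).$$
Since $\widehat V$ is recurrent and has bounded increments, the network $\mathbf E(c^+\mid\mathcal F)$ is recurrent. The effective conductance to infinity is an infimum of countably many linear functions of the conductances. Its conditional expectation for $c^+$ is thus at most its value for $\mathbf E(c^+\mid\mathcal F)$, which is zero. $\Box$

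## 6. Transient potentials

In each example we find a path that tends to infinity and has finite total resistance. Erasing its loops gives an infinite simple path of finite resistance, so the network is transient.

**Proof of Theorem 2.3, part (iii):** Let $f_1,f_2,\dots$ be independent smooth centered stationary Gaussian processes on $\mathbf R$ with covariance $e^{-t^2/2}$. Put $A_k=2^{k^2}$ and $N_k=2^{k^3}$. Let $i(k)=1$ for odd $k$ and $i(k)=2$ for even $k$. Define
$$V(x_1,x_2)=\sum_{k\ge1}V_k(x),\qquad V_k(x)=A_k\big(f_k(x_{i(k)}/N_k)-f_k(0)\big).$$
The series converges, and
$$g(x)\le\sum_kA_k^2\min\{2,|x|^2/N_k^2\}\le\exp\big(C\log^{2/3}(2+|x|)\big).$$
The potential is the sum of a function of $x_1$ and an independent function of $x_2$. The increments of each form a stationary Gaussian sequence whose covariances tend to zero, hence an ergodic sequence. So $V$ has stationary ergodic increments.

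Apply the Borel–Cantelli lemma, using the Gaussian tail bound for suprema over unit intervals. Almost surely, for all large $k$,
$$|f_k'(0)|\ge k^{-2},\qquad\sup_{|t|\le1}\big(|f_k'(t)|+|f_k''(t)|\big)\le k,\qquad\max_{j\le k}\sup_{|t|\le N_k}|f_j(t)|\le k^2.\tag{6.1}$$
Let $s_k=2^{-k}N_k\operatorname{sgn}f_k'(0)$. For large $k$, the first two bounds imply that
$$V_k(x)\ge\frac{A_k|x_{i(k)}|}{2k^2N_k}\quad\text{when }x_{i(k)}\text{ lies between }0\text{ and }s_k.\tag{6.2}$$

We build the path in stages, starting at a large $k$. In stage $k$, coordinate $i(k)$ moves from $s_{k-2}$ to $s_k$, while the other coordinate stays at $s_{k-1}$. During this stage the following bounds hold.

- By (6.2), $V_{k-1}\ge A_{k-1}2^{-k}k^{-2}=2^{k-3}k^{-2}A_{k-2}$.

- By (6.1), $\sum_{j\le k-2}|V_j|\le4k^2A_{k-2}$.

- For $j\ge k$ we have $V_j\ge-jA_jN_{j-1}/N_j$. Indeed, either $|x_{i(j)}|\le N_{j-1}$ and (6.1) applies, or $j=k$ and (6.2) shows that $V_k\ge0$. The sum of these lower bounds is at least $-1$.

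So $V\ge A_{k-2}$ throughout stage $k$, once $k$ is large. The stage has at most $2N_k$ steps, and $\sum_kN_ke^{-A_{k-2}}<\infty$. $\Box$

**Question:** Is every centered Gaussian potential on $\mathbf Z^2$ with stationary ergodic increments and $g(x)=O(\log|x|)$ recurrent?

The remaining two examples use the same path. Let $\xi_i,\xi_i'$, for $i\in\mathbf Z$, be independent symmetric variables whose absolute values exceed $t$ with probability $e^{-t/8}$. Write $n=2^k$. Almost surely, for all large $k$, there are integers $a_k,b_k\in[n,2n)$ with
$$\xi_{a_k}\ge7\log n,\qquad\xi'_{b_k}\ge7\log n,$$
since the probability of failure is at most $2\exp(-n^{1/8}/2)$. In stage $k$ the path goes straight from $(a_k,b_k)$ to $(a_{k+1},b_k)$, and then to $(a_{k+1},b_{k+1})$. This takes at most $8n$ steps.

**Example 6.1.** Let $V(x)=\max\{\xi_{x_1},\xi'_{x_2}\}$. This potential is stationary, ergodic, associated and fair. Stage $k$ has resistance at most $8n^{-6}$, so $V$ is transient. Thus the symmetry in Theorem 2.1(ii) is needed.

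**Example 6.2.** Let $V(x)=\xi_{x_1}+\xi'_{x_2}$. By Theorem 2.1 the network (1.1) is recurrent. However, $\mathbf Ee^{-\xi_0/9}<\infty$, so
$$\mathbf P(\xi_i+\xi_{i+1}<-10\log n)\le Cn^{-10/9}.$$
Almost surely, for large $k$, this event occurs for no $i\in[0,4n]$, and likewise for $\xi'$. Every edge of stage $k$ then has $\tilde c\ge n^2$. Hence the network (1.2) is transient.

## 7. General plane graphs

Without stationarity, Lemma 4.1 is unavailable. We replace it by an argument with four arms, in the spirit of Zhang's proof of Harris's theorem (see Grimmett 1999). The way of dividing a boundary into arcs is adapted from the work of Glazman, Harel and Zelesko (2025) on percolation. For deterministic networks, the use of primal and dual flows to produce harmonic Dirichlet functions appears in Carmesin and Georgakopoulos (2020).

**Proof of Theorem 2.4:** Put $M=20\Delta$ and fix $\eta\in(0,1/4)$. Let $\Lambda$ be a ball in the graph. Contract $\Lambda$ to one vertex $o$ and delete the resulting loops. This gives a proper plane graph, whose edges keep their conductances. Let $e_1,\dots,e_N$ be the edges at $o$ in cyclic order, directed away from $o$.

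For $J\subset\{1,\dots,N\}$, let $C_V(J)$ be the effective conductance from $o$ to infinity after the edges $e_j$ with $j\notin J$ are deleted. Taking the maximum of two test functions with values in $[0,1]$ shows that $C_V$ is subadditive. Also, $C_V(J)$ is a decreasing limit of increasing functions of finitely many values of $V$. Association therefore gives
$$\mathbf P\big(C_V(J\cup J')\le s+t\big)\ge\mathbf P\big(C_V(J)\le s\big)\,\mathbf P\big(C_V(J')\le t\big).\tag{7.1}$$
Since $C_V(\{j\})\le c(e_j)$, symmetry gives
$$\mathbf P\big(C_V(\{j\})\le1\big)\ge1/2.\tag{7.2}$$
The energy that a fixed flow of finite energy places on edges not inside $\Lambda$ tends to zero as $\Lambda$ grows. Since $V$ is almost surely transient, we may choose $\Lambda$ so that
$$\mathbf P\big(C_V(\{1,\dots,N\})\le4(M+1)\big)<(\eta/2)^4.\tag{7.3}$$

*Step 1: Four arcs.* Call an interval $J$ *strong* if $\mathbf P(C_V(J)\le M)<\eta$. Scan $1,\dots,N$, repeatedly cutting off the shortest strong initial interval, until this is no longer possible. By (7.1) and (7.2), each interval cut off satisfies
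$$\mathbf P(C_V(J)\le M+1)\ge\eta/2.$$
The remainder satisfies this too, because it is not strong. If at most three intervals were cut off, (7.1) would contradict (7.3).

Hence there are disjoint consecutive strong intervals $J_1,\dots,J_4$. By symmetry, with probability at least $1-4\eta$,
$$C_V(J_1),\quad C_{-V}(J_2),\quad C_V(J_3),\quad C_{-V}(J_4)\quad\text{all exceed }M.\tag{7.4}$$
As $\eta$ is arbitrary, it suffices to show that (7.4) forces a nonconstant harmonic Dirichlet function for $V$. Suppose that (7.4) holds and there is none.

*Step 2: Joining two arms.* Let $\theta_1$ and $\theta_3$ be the unit currents for $V$ that leave $o$ through $J_1$ and $J_3$, respectively. Both are nonnegative on every $e_j$. Regard $\theta_1-\theta_3$ as a flow on the original graph that vanishes inside $\Lambda$. Its energy is less than $4/M$, and its divergence is supported in $\Lambda$ and has sum zero. Lemma 3.2 gives a finitely supported flow $\theta$ with the same divergence and
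$$\mathcal E(\theta)<4/M,\qquad\sum_j|\theta(e_j)-\theta_1(e_j)+\theta_3(e_j)|\le1/4.$$

In the contracted graph, $\theta$ has zero divergence. It is therefore a positive combination of simple cycles that follow its direction. The cycles leaving $o$ through $J_1$ have total weight at least $3/4$. Those entering $o$ by an edge outside $J_3$ have total weight at most $1/4$. So the cycles that leave through $J_1$ and return through $J_3$ have total weight at least $1/2$.

Normalize these weights to a probability measure $\mu$. From now on we count only vertices outside $\Lambda$ in all energies. As in (3.2),
$$I_V(\mu)\le8\Delta\,\mathcal E(\theta)\le32\Delta/M.$$

*Step 3: The other two arms.* The unit currents for $-V$ through $J_2$ and $J_4$ give two random infinite simple paths from $o$, each of energy at most $2\Delta/M$. The law $\mu'$ of their union satisfies $I_{-V}(\mu')\le8\Delta/M$.

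Every cycle in the support of $\mu$ separates the edges of $J_2$ from those of $J_4$. One of the two infinite paths therefore starts inside the cycle. Since the graph is proper, this path must meet the cycle at a vertex other than $o$. Lemma 3.1(i) now gives
$$1\le I_V(\mu)\,I_{-V}(\mu')\le256\Delta^2/M^2<1,$$
a contradiction. $\Box$
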